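\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{rema}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\CC}{\mathcal C}
\newcommand{\FF}{\mathcal F}
\newcommand{\TT}{\mathcal T}

\begin{document}

\title{Normal forms and moduli for functions with a generic\\ tangent cone: a proof by interpolation.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Genzmer and Paul classified the germs of foliations defined by a holomorphic or Darboux function with $p$ smooth transverse branches. They also showed that the analytic classes of the underlying curves are the leaves of a rationally integrable foliation on the space of normal forms. We give a short proof of these results. When the equations of the branches are kept separate, the normalization in degree $k$ is a square linear system, which is invertible because a non-zero binary form of degree $k+1$ cannot vanish on $k+2$ lines. This gives the existence and uniqueness of the normal form and, with the implicit function theorem, the convergence of the conjugacy. One more term in the same system gives the rational invariants of the curves.\footnote{\textbf{Keywords}: logarithmic foliation, ordinary multiple point, normal form.\\ \indent\textbf{A.M.S. class.}: 32S65, 32G13, 14H20}
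\end{abstract}

\section*{Introduction}

Let $p\geq4$, and let $\TT$ be the set of $p$-tuples $f=(f_1,\dots,f_p)$ of holomorphic germs vanishing at the origin of $\C^2$ whose linear parts are pairwise independent. Fix multiplicities $\lambda_1,\dots,\lambda_p\in\C^*$ with $|\lambda|:=\sum\lambda_i\neq0$. An element of $\TT$ determines a curve with $p$ smooth transverse branches $f_i=0$. It also determines a function and a one-form
$$f^{(\lambda)}=f_1^{\lambda_1}\cdots f_p^{\lambda_p},\qquad \Omega_f=\sum_i\lambda_i\frac{df_i}{f_i},$$
hence a foliation $\Omega_f=0$. The function is holomorphic if the $\lambda_i$ are positive integers, and is a multivalued Darboux function in general. Both cases are treated together. Curves and foliations are classified by the relations
\begin{eqnarray*}
f\sim_c g&\Leftrightarrow& g_i=u_i\cdot f_i\circ\phi\ \mbox{ for some $\phi\in\mathrm{Diff}(\C^2,0)$ and units $u_1,\dots,u_p$};\\
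f\sim g&\Leftrightarrow&\mbox{the same holds, with moreover }\phi^*\Omega_f\wedge\Omega_g=0.
\end{eqnarray*}
These relations are \emph{marked}: they respect the numbering of the branches. The unmarked ones are obtained by also allowing a renumbering. Both quotients were described by Y.~Genzmer and E.~Paul in \cite{GP1}. The purpose of this paper is to prove their theorems by elementary means.

\bigskip
{\bf Statements of the results.}
Denote by $A$ the set of triangular matrices $a=(a_{k,l})_{1\leq k\leq l\leq p-3}$ for which the numbers $0,1,a_{1,1},\dots,a_{1,p-3}$ are distinct, and by $a_k$ the $k$-th row of $a$. The normal forms are the tuples
$$N_a=\Big(x,\ y,\ y+x,\ \Big(y+\sum_{k=1}^{l}a_{k,l}x^k\Big)_{1\leq l\leq p-3}\Big).$$
The group $\C^*$ acts on $A$ by $c\cdot a=(c^{k-1}a_{k,l})$, and
\begin{equation}\label{homothety}
N_a(cx,cy)=c\,N_{c\cdot a}(x,y).
\end{equation}

\begin{thmA}
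Every $f\in\TT$ satisfies $f\sim N_a$ for some $a\in A$, and $a$ is unique up to the action of $\C^*$.
\end{thmA}

\noindent The marked moduli space of foliations is thus $A/\C^*$. The fixed points of the action are the homogeneous foliations. For $p\geq5$, removing them leaves the space $\mathbb PA$ of \cite{GP1}. It is fibered in weighted projective spaces over the set of first rows, and has dimension $\frac{(p-2)(p-3)}2-1$.

\begin{thmB}
For each $a^0\in A$, the family $N_a^{(\lambda)}$, $a\in(A,a^0)$, is a universal equireducible unfolding of the foliation of $N_{a^0}$.
\end{thmB}

\noindent In \cite{GP1}, semi-universality is proved first, from Mattei's criterion \cite{M} and a computation of \v Cech cocycles on the blow-up. The existence part of Theorem A is deduced from it by means of a normal form for curves, finite determinacy and a degeneration to the tangent cone. Uniqueness has a separate proof. The cohomological method was carried over to other topological classes in \cite{GP2} and \cite{L}. For reduced functions with a fixed principal part, another description of the moduli is given in \cite{GHP}.

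Here all these steps are replaced by Lemma \ref{linear}. Two of its ingredients come from \cite{GP1}: interpolation on the tangent cone, used there to normalize the curve, and the special role of radial terms, used there for uniqueness. What we add is to take the $p$ units $u_i$ as unknowns, subject to $\prod u_i^{\lambda_i}=1$. The system in each degree is then square, and it normalizes the curve and the function at once. Convergence is obtained by letting the coefficients in the last degree be functions, a classical device for which we refer to Tougeron \cite{T}.

\begin{thmC}
The classes of the relation $N_a\sim_cN_b$ are the leaves of a singular holomorphic foliation $\CC$ on $A$. Its generic codimension is
$$\tau=\frac{(p-2)^2}4\ \mbox{ for even $p$},\qquad\tau=\frac{(p-1)(p-3)}4\ \mbox{ for odd $p$}.$$
It has $\tau$ independent first integrals in $\C(a_1,a_2)[a_3,\dots,a_{p-3}]$, which separate the leaves in a dense Zariski open set.
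\end{thmC}

\noindent The marking is needed in this statement: for $p=4$ the leaves are points, while $a_{1,1}$ and $1/a_{1,1}$ give the same unmarked curve.

The number $\tau$ and generic normal forms for the curves are due to Granger \cite{Gr}. Hernandes and Rodrigues Hernandes \cite{HH} recover $\tau$ from their general classification of plane curves. The related minimal Tjurina number is computed in \cite{BGM}, and more recently in \cite{CGI} and \cite{HYYZ}. As in \cite{GP1} and \cite{HH}, our argument eliminates coefficients degree by degree under a maximal rank condition. We check this condition by one Euclidean division, and the coefficients which survive are the first integrals. Neither Rosenlicht's theorem nor the integration of vector fields, on which the two proofs of \cite{GP1} rest, is needed.

\section{Normal form for the equations of the branches.}

We write $z=(x,y)$, $H_k$ for the space of homogeneous polynomials of degree $k$, and $O(k)$ for terms of order at least $k$ in $z$. Call $f\in\TT$ \emph{prepared} if its linear parts are those of a normal form:
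$$\ell_1=x,\qquad\ell_i=y-t_ix\quad(i\geq2),\qquad t_2=0,\quad t_3=-1.$$
Two prepared tuples are \emph{strictly equivalent}, written $f\approx g$, if
$$g_i=e^{v_i}\,f_i\circ\phi\quad\mbox{with}\quad\phi=z+O(2),\quad v_i=O(1),\quad\sum_i\lambda_iv_i=0.$$
This is an equivalence relation. The whole paper rests on the next statement.

\begin{theorem}\label{strict}
For each prepared $f$ there is exactly one $a\in A$ with $f\approx N_a$. The matrix $\nu(f):=a$ is a holomorphic function of the $(p-3)$-jet of $f$.

If $f$ depends holomorphically on $s\in(\C^m,0)$, the equivalence can be chosen holomorphic in $s$, and trivial at $s=0$ if $f$ is a normal form there.
\end{theorem}

For $k\geq2$, $V=(V_1,V_2)\in H_k^2$ and $w\in H_{k-1}^p$, put
$$L_k(V,w)=\big(\ell_i(V)+w_i\ell_i\big)_{1\leq i\leq p}\in H_k^p.$$
If $\phi=z+V+O(k+1)$ and $v=w+O(k)$, Taylor's formula gives
\begin{equation}\label{taylor}
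\big(e^{v_i}f_i\circ\phi\big)_i=f+L_k(V,w)+O(k+1).
\end{equation}
The leading terms of strict equivalences, and the terms of degree $k$ of the normal forms, lie respectively in the spaces
$$E_k=\Big\{(V,w):\ \sum\lambda_iw_i=0\Big\},\qquad A_k=\big\{(\gamma_ix^k)_i:\ \gamma\in\C^p,\ \gamma_i=0\mbox{ for }i\leq k+2\big\}.$$

\begin{lemma}\label{linear}
Let $2\leq k\leq p-2$.
\begin{enumerate}
\item If $L_k(V,w)\in A_k$, then $L_k(V,w)=0$, and there is $h\in H_{k-1}$ such that $V=hz$ and $w_i=-h$ for all $i$.
\item The map $L_k$ is injective on $E_k$, and $H_k^p=L_k(E_k)\oplus A_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $i\leq k+2$, the polynomial $\ell_i(V)$ vanishes on the line $\ell_i=0$, so $V(z)$ is collinear to $z$ there. The form $xV_2-yV_1$ has degree $k+1$ and vanishes on $k+2$ lines. Hence it is zero, and $V=hz$. The $i$-th component of $L_k(V,w)$ is now $(h+w_i)\ell_i=\gamma_ix^k$. Since $\gamma_1=0$, and $\ell_i$ does not divide $x^k$ for $i\geq2$, both sides vanish.

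(2) If moreover $(V,w)\in E_k$, then $|\lambda|h=0$, so $(V,w)=0$. Thus $L_k$ is injective on $E_k$ and the sum is direct. Its dimension is
$$2(k+1)+(p-1)k+(p-k-2)=p(k+1)=\dim H_k^p.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{strict}]
\emph{Uniqueness.} Let $(\phi,v)$ be a strict equivalence from $N_a$ to $N_b$. Then $a_1=b_1$. Suppose that $\phi=z+V+O(k+1)$ and $v=w+O(k)$ with $(V,w)\in E_k$, as is the case for $k=2$. By (\ref{taylor}), $L_k(V,w)$ is the part of degree $k$ of $N_b-N_a$, so it lies in $A_k$. If $k\leq p-3$, the lemma gives $a_k=b_k$ and $(V,w)=0$, and we can pass to $k+1$. Hence $a=b$.

\medskip
\emph{Existence.} For $k=2,\dots,p-3$ in turn, the lemma provides a unique $(V,w)\in E_k$ such that the part of degree $k$ of $(e^{w_i}f_i(z+V))_i$ lies in $A_k$. We replace $f$ by this tuple, which has the same terms of lower degree. At the end,
$$f=N_a+\rho+O(r+1),\qquad\mbox{where } r=p-2,\quad a\in A,\quad\rho\in H_r^p.$$
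Each step solves an invertible linear system whose matrix is polynomial in the $t_i$. So $a$ is a holomorphic function of the $(p-3)$-jet of the original tuple.

One more step removes the whole remainder. Since $A_r=0$, the map $L_r:E_r\to H_r^p$ is an isomorphism. For $\xi=(V,w)\in E_r$, set
$$F(z,\xi)=\big(e^{w_i(z)}f_i(z+V(z))\big)_i-N_a(z).$$
This map is holomorphic near $(0,\xi_0)$, where $\xi_0=-L_r^{-1}\rho$. By (\ref{taylor}) it equals $\rho+L_r\xi+O(r+1)$. Grouping the terms of its Taylor series in $z$, we write
$$F(z,\xi)=\sum_{j=0}^rx^jy^{r-j}F_j(z,\xi)$$
with $F_j$ holomorphic and $\C^p$-valued. The $F_j(0,\xi)$ are the coefficients of $\rho+L_r\xi$. Therefore $\xi\mapsto(F_j(0,\xi))_j$ is an affine isomorphism vanishing at $\xi_0$. The implicit function theorem gives a holomorphic germ $z\mapsto\xi(z)\in E_r$ with $F_j(z,\xi(z))=0$ for all $j$. Evaluating the polynomials $\xi(z)$ at the point $z$, we get germs $W=O(r)$ and $v=O(r-1)$ such that
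$$e^{v_i}f_i(z+W)=N_{a,i},\qquad\sum\lambda_iv_i=0.$$
As $r\geq2$, this is a strict equivalence.

All these steps are holomorphic in any additional parameter, and they are trivial when $f$ is a normal form.
\end{proof}

\begin{rema}\label{linearpart}
Suppose that $N_{b,i}=u_i\cdot N_{a,i}\circ\phi$ for all $i$. The linear part of $\phi$ preserves three lines, so it is a homothety $z\mapsto cz$. Comparing linear terms gives $u_i(0)=1/c$ and $b_1=a_1$. By (\ref{homothety}),
\begin{equation}\label{reduced}
N_{b,i}=e^{v_i}\,N_{c\cdot a,i}\circ\psi,\qquad\mbox{where }\ \psi=\phi/c=z+O(2),\quad v_i=\log(cu_i)=O(1).
\end{equation}
\end{rema}

\section{The global classification of foliations.}

We prove Theorem A in a slightly stronger form.

\begin{theorem}\label{global}
For each $f\in\TT$ there are $a\in A$, $\phi\in\mathrm{Diff}(\C^2,0)$ and germs $v_i$ with
\begin{equation}\label{right}
N_{a,i}=e^{v_i}f_i\circ\phi,\qquad\sum\lambda_iv_i=0.
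\end{equation}
In particular $\phi^*\Omega_f=\Omega_{N_a}$. Moreover, $N_a\sim N_b$ if and only if $b\in\C^*\cdot a$.
\end{theorem}

\begin{proof}
Choose a linear map $\phi_0$ and constants $\kappa_i$ such that $(e^{\kappa_i}f_i\circ\phi_0)_i$ is prepared. For any $\kappa\in\C$, it remains prepared when $\phi_0$ and $\kappa_i$ are replaced by $e^{\kappa}\phi_0$ and $\kappa_i-\kappa$. Since $|\lambda|\neq0$, we may thus assume $\sum\lambda_i\kappa_i=0$. Theorem \ref{strict} then gives (\ref{right}).

By (\ref{homothety}), $N_a\sim N_{c\cdot a}$. Conversely, let $\phi$ realize $N_a\sim N_b$, and put $\sigma=\sum\lambda_iv_i$ with the $v_i$ of (\ref{reduced}). Then $\Omega_{N_b}=\phi^*\Omega_{N_a}+d\sigma$, so $d\sigma\wedge\Omega_{N_b}=0$. Multiplying by $N_{b,i}$, we see that $\lambda_i\,d\sigma\wedge dN_{b,i}$ vanishes along the $i$-th branch. So $\sigma$ is constant, hence zero, on each of the $p$ branches, and $\sigma=O(p)$. By (\ref{reduced}), the tuple $g=e^{-\sigma/|\lambda|}N_b$ is strictly equivalent to $N_{c\cdot a}$. It also has the same $(p-3)$-jet as $N_b$. Hence $c\cdot a=\nu(g)=b$.
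\end{proof}

\noindent For positive integral multiplicities, \cite{GP1} defines $\sim$ as right-left equivalence of the functions. This is the same relation. Indeed, a right-left equivalence conjugates the foliations. Conversely, (\ref{right}) says that $f^{(\lambda)}\circ\phi=N_a^{(\lambda)}$, and (\ref{homothety}) gives a right-left equivalence between $N_a^{(\lambda)}$ and $N_{c\cdot a}^{(\lambda)}$.

The proof of (\ref{right}) does not use $\lambda_i\neq0$. It therefore also covers three branches, where there are no moduli: add a fourth branch of multiplicity zero.

\section{The local classification of foliations.}

Let $\FF_0$ be the foliation of $N_{a^0}$, let $\widetilde\FF_0$ be its blow-up, and let $D$ be the exceptional curve. An unfolding of $\FF_0$ is a germ of codimension one foliation $\FF$ on $(\C^2\times\C^m,0)$, with coordinates $(z,s)$, which is singular along the axis $z=0$ and induces $\FF_0$ on $s=0$. Equivalences of unfoldings are biholomorphisms which preserve $s$ and are the identity on $s=0$.

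Equireducibility enters only through the following standard property \cite{M}, which may be taken here as its definition: \emph{after the axis is blown up, $\FF$ is equivalent near each point of $D\times\{0\}$ to the product $\widetilde\FF_0\times(\C^m,0)$, by a map preserving the exceptional divisor.}

For a holomorphic family $f_s$ in $\TT$, we now read $\Omega_{f_s}$ as a form in all the variables $(z,s)$. The unfolding it defines has the above property, since after blowing up $f_s^{(\lambda)}$ is locally a monomial in coordinates which depend holomorphically on $s$. The precise form of Theorem B is the following.

\begin{theorem}
For each equireducible unfolding $\FF$ of $\FF_0$, there is a unique holomorphic germ $a:(\C^m,0)\to(A,a^0)$ such that $\FF$ is equivalent to the unfolding defined by $\Omega_{N_{a(s)}}$.
\end{theorem}

\begin{proof}
We use twice the fact that a closed meromorphic form defining an unfolding is determined by its restriction to $s=0$. Indeed, near a regular point of the restricted foliation it is written $g(\zeta)d\zeta$, where $\zeta$ is a local first integral which is submersive on $s=0$.

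\medskip
\emph{Existence.} Each local product structure extends the blow-up of $\Omega_{N_{a^0}}$ to a closed logarithmic form defining the blow-up of $\FF$. By the fact above, these extensions glue along $D$. Besides the exceptional divisor, the resulting form has $p$ polar hypersurfaces, with residues $\lambda_i$. They are smooth and transverse to the divisor, so they are graphs $x/y=\eta_1(y,s)$ and $y/x=\eta_i(x,s)$, $i\geq2$. Put $f_1=x-y\eta_1$ and $f_i=y-x\eta_i$. For $s=0$ this tuple is $N_{a^0}$.

Blowing down gives a form $\Omega$ defining $\FF$ off the axis, and $\Omega-\sum\lambda_idf_i/f_i$ is closed and holomorphic there. The axis has codimension two, so this difference is $d\sigma$ for a holomorphic germ $\sigma$, which can be taken zero on $s=0$. After multiplying $f_1$ by $e^{\sigma/\lambda_1}$, we have $\Omega=\sum\lambda_idf_i/f_i$. The proof of (\ref{right}), with the parameter $s$, now gives $a(s)$ and an equivalence which pulls $\Omega$ back to $\Omega_{N_{a(s)}}$.

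\medskip
\emph{Uniqueness.} By the same fact, an equivalence $(\phi_s,s)$ between the unfoldings given by $b(s)$ and $a(s)$ pulls $\Omega_{N_{a(s)}}$ back to $\Omega_{N_{b(s)}}$. Comparing poles, we get $N_{b(s),i}=e^{v_i}N_{a(s),i}\circ\phi_s$ with $v_i=0$ on $s=0$. The equality of the forms then gives $\sum\lambda_iv_i=0$. By Remark \ref{linearpart} and continuity in $s$, the numbers $v_i(0,s)$ do not depend on $i$. So they vanish, and $\phi_s$ is tangent to the identity. Thus $N_{a(s)}\approx N_{b(s)}$, and $a(s)=b(s)$.
\end{proof}

\section{The classification of curves.}

It remains to prove Theorem C. We begin with the foliation, on the whole of $A$. We use an action on jets, as \cite{GP1} does in its first proof of integrability.

\begin{theorem}\label{foliation}
The classes $\CC_a=\{b\in A:\ N_b\sim_cN_a\}$ are connected submanifolds of $A$. There are finitely many holomorphic vector fields on $A$ which span $T_b\CC_b$ at every point $b$. In other words, the classes are the leaves of a singular foliation $\CC$.
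\end{theorem}

\begin{proof}
Let $J$ be the smooth variety of $(p-3)$-jets of prepared tuples, and embed $A$ in $J$ by $a\mapsto N_a$. Let $G$ be the group of $(p-3)$-jets of pairs $(\phi,u)$ such that $\phi=cz+O(2)$ and $u_i(0)=1/c$ for some $c\in\C^*$. It is a connected algebraic group acting algebraically on $J$, so its orbits are connected submanifolds. By Theorem \ref{strict}, $\nu:J\to A$ is a holomorphic retraction which maps each orbit into itself.

Let $\mathcal O$ be the orbit of $a$. Remark \ref{linearpart} gives $\CC_a\subset\mathcal O\cap A$. Conversely, if $b\in\mathcal O\cap A$, some $g\sim_cN_a$ has the same jet as $N_b$, and then $g\approx N_b$. Hence
$$\CC_a=\mathcal O\cap A=\nu(\mathcal O),$$
and this set is connected. At $b\in\CC_a$, the fiber of the retraction $\nu$ is smooth, transverse to $A$ and contained in $\mathcal O$. So $\mathcal O$ is transverse to $A$, and $\CC_a$ is a submanifold. Since $\nu$ retracts $\mathcal O$ onto it, $T_b\CC_a=d\nu(T_b\mathcal O)$. The required vector fields are $b\mapsto d\nu(X(b))$, where $X$ runs over a basis of the infinitesimal generators of the action.
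\end{proof}

For $p=4$ the leaves are points by Remark \ref{linearpart}, and $a_{1,1}$ is the required first integral. Assume from now on that $p\geq5$. Following \cite{GP1}, consider the slice
$$B=\{a\in A:\ a_{2,2}=1,\ \ a_{k,l}=0\mbox{ whenever $k\geq3$ and $l\leq2k-2$}\}.$$
Its $k$-th row has $\max(p-2k-1,0)$ free entries, so $\dim B=(p-3)+(p-5)+\cdots=\tau$.

\begin{theorem}\label{slice}
There is a dense Zariski open set $U\subset A$, which is a union of leaves, such that the leaf of each $a\in U$ meets $B$ in exactly one point $\pi(a)$. The entries of $\pi(a)$ are regular functions on $U$ and belong to $\C(a_1,a_2)[a_3,\dots,a_{p-3}]$.
\end{theorem}

\noindent This implies the rest of Theorem C. Indeed, the leaves in $U$ are the fibers of the retraction $\pi:U\to B\cap U$, which is a submersion along $B\cap U$. So these leaves have codimension $\tau$, and the $\tau$ free entries of $\pi$ are independent first integrals which separate them.

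\medskip
For curves there is no condition on the units, so the radial solutions of Lemma \ref{linear}(1) become available. They act one degree later, through the quadratic terms. Let $f$ be prepared, with the same quadratic terms as $N_a$. These are $\beta_ix^2$, where $\beta_1=\dots=\beta_4=0$ and $\beta_{l+3}=a_{2,l}$ for $l\geq2$. For $k\geq3$ and $(V,w,h)\in H_k^2\times H_{k-1}^p\times H_{k-2}$, put
$$M_k(V,w,h)=L_k(V,w)+(\beta_ix^2h)_i.$$
Passing from $f_i$ to $f_i((1+h)z)/(1+h)$ multiplies the part of degree $j$ by $(1+h)^{j-1}$, so it adds $\beta_ix^2h+O(k+1)$. Consequently, if
$$\phi=(1+h)z+V+O(k+1),\qquad(1+h)u_i=1+w_i+O(k),$$
then
\begin{equation}\label{taylor2}
(u_i\cdot f_i\circ\phi)_i=f+M_k(V,w,h)+O(k+1).
\end{equation}
The terms of degree $k\geq3$ of the $N_b$, $b\in B$, form the space
$$B_k=\big\{(\gamma_ix^k)_i:\ \gamma_i=0\mbox{ for }i\leq2k+1\big\}.$$

\begin{lemma}\label{rank}
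There is a dense Zariski open set $U\subset\{a_{2,2}\neq0\}$, invariant under $\C^*$ and defined by conditions on $(a_1,a_2)$ only, on which the following holds for $3\leq k\leq p-3$.
\begin{enumerate}
\item $H_k^p=\operatorname{im}M_k+B_k$.
\item If $2k+1\leq p$ and $M_k(V,w,h)\in B_k$, then $M_k(V,w,h)=0$, $h=0$ and $V\in H_{k-1}\,z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Modulo the terms $(w_i\ell_i)_i$, an element of $H_k^p$ is determined by $p$ values: that of its first component at $(0,1)$, and that of its $i$-th component at $(1,t_i)$ for $i\geq2$. For an element of $B_k$ these values are the $\gamma_i$. Put
$$P(t)=V_2(1,t)-tV_1(1,t),\qquad Q(t)=h(1,t).$$
These are arbitrary polynomials of degrees at most $k+1$ and $k-2$, and $P=0$ means that $V\in H_{k-1}\,z$. The first value of $M_k(V,w,h)$ is minus the coefficient of $t^{k+1}$ in $P$. The others are $P(t_i)+\beta_iQ(t_i)$. Consider therefore the map
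$$T_k:(P,Q)\longmapsto\big(P(t_i)+\beta_iQ(t_i)\big)_{2\leq i\leq\min(p,2k+1)}$$
on the $2k$-dimensional space $\{\deg P\leq k,\ \deg Q\leq k-2\}$. If $T_k$ is onto, then (1) holds. If moreover $2k+1\leq p$, then $T_k$ is bijective. In that case $M_k(V,w,h)\in B_k$ forces $P=Q=0$, so all $p$ values vanish and (2) holds.

Surjectivity of $T_k$ is a Zariski open condition on $(a_1,a_2)$, unchanged when $a_2$ is rescaled. To see that it can be met, take a polynomial $S$ of degree exactly $k+1$ vanishing at $t_2,t_3,t_4$, and set $\beta_i=S(t_i)$ for $i\geq2$. By Euclidean division, $P+SQ$ runs over all polynomials of degree less than $2k$. These take arbitrary values at $2k$ or fewer distinct points, so $T_k$ is onto. Since $A$ is irreducible, we may take for $U$ the set where $a_{2,2}\neq0$ and all the $T_k$ are onto.
\end{proof}

\begin{proof}[Proof of Theorem \ref{slice}]
Suppose that $N_{b,i}=u_i\cdot N_{a,i}\circ\phi$ for all $i$. Applying (\ref{taylor}) and Lemma \ref{linear}(1) with $k=2$ to the relation (\ref{reduced}), we find that $b_2=ca_2$ and that the quadratic part of $\phi$ lies in $H_1\,z$. As $b_1=a_1$, the set $U$ is a union of leaves.

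\medskip
\emph{Uniqueness.} Suppose in addition that $a,b\in B\cap U$. Then $c=1$, and the following holds for $k=3$:
$$N_b=N_a+O(k),\qquad\phi=(1+h)z+V+O(k+1)\quad\mbox{with }h\in H_{k-2},\ V\in H_k^2.$$
Assume it for some $k\geq3$ with $2k+1\leq p$. Both $N_b$ and $(N_a\circ\phi)/(1+h)$ equal $N_a+O(k)$, so $(1+h)u_i=1+O(k-1)$. Hence (\ref{taylor2}) applies for some $w$, and $M_k(V,w,h)$ is the part of degree $k$ of $N_b-N_a$. This part lies in $B_k$. By Lemma \ref{rank}(2) it vanishes, $h=0$ and $V\in H_{k-1}\,z$, which is the assumption for $k+1$. The rows with $2k+1>p$ are zero on $B$, so $a=b$.

\medskip
\emph{Existence and rationality.} Given $a\in U$, start from $N_{c\cdot a}$ with $c=1/a_{2,2}$. For $k=3,\dots,p-3$ in turn, apply $\phi=(1+h)z+V$ and $u_i=(1+w_i)/(1+h)$. By (\ref{taylor2}) and Lemma \ref{rank}(1), we can choose $(V,w,h)$ so as to bring the part of degree $k$ into $B_k$, and the lower degrees do not change. The final tuple has the $(p-3)$-jet of some $N_b$ with $b\in B$. By Theorem \ref{strict} it is equivalent to $N_b$, so $b\in\CC_a$.

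Each step solves a surjective linear system whose matrix is polynomial in $a_1$ and $a_2/a_{2,2}$. Solve it by Cramer's rule, with a maximal minor which is non-zero at a given point of $U$. The new jet is polynomial in the old jet and in the solution. So the entries of $b$ lie in $\C(a_1,a_2)[a_3,\dots,a_{p-3}]$ and are regular at the given point. By uniqueness, $b=\pi(a)$ does not depend on the chosen minors.
\end{proof}

\noindent\textbf{Example.} For nine branches, the invariants are computed in \cite{GP1} for one numerical tangent cone. The step $k=3$ above gives them for every tangent cone. Let $\gamma_j$ be the coefficient of $x^3$ in $N_{a,j}$. For $i=8,9$, let $\Delta_i$ be the determinant with the seven rows
$$(1,\ t_j,\ t_j^2,\ t_j^3,\ \beta_j,\ \beta_jt_j,\ \gamma_j),\qquad j=2,\dots,7,\ i,$$
and let $\Delta=\det T_3$ be its upper left $6\times6$ minor. If $P$ and $Q$ are chosen so that $\gamma_j+P(t_j)+\beta_jQ(t_j)$ vanishes for $j=2,\dots,7$, then its value for $j=i$ is $\Delta_i/\Delta$. Taking the initial rescaling into account, the $\tau=12$ invariants are
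$$a_{1,1},\dots,a_{1,6},\qquad\frac{a_{2,3}}{a_{2,2}},\dots,\frac{a_{2,6}}{a_{2,2}},\qquad\frac{\Delta_8}{a_{2,2}^2\,\Delta},\quad\frac{\Delta_9}{a_{2,2}^2\,\Delta}.$$

\begin{thebibliography}{99}

\bibitem{BGM} J. Brian\c con, M. Granger, Ph. Maisonobe, \emph{Le nombre de modules du germe de courbe plane $x^a+y^b=0$}, Math. Ann. 279 (1988), 535--551.

\bibitem{CGI} S. Canino, A. Gimigliano, M. Id\`a, \emph{On the Jacobian scheme of a plane curve}, Comm. Algebra 53 (2025).

\bibitem{GP1} Y. Genzmer, E. Paul, \emph{Normal forms of foliations and curves defined by a function with a generic tangent cone}, Mosc. Math. J. 11 (2011), 41--72; arXiv:0907.3140.

\bibitem{GP2} Y. Genzmer, E. Paul, \emph{Moduli spaces for topologically quasi-homogeneous functions}, J. Singul. 14 (2016).

\bibitem{Gr} J.-M. Granger, \emph{Sur un espace de modules de germe de courbe plane}, Bull. Sci. Math. (2) 103 (1979), 3--16.

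\bibitem{GHP} G.-M. Greuel, C. Hertling, G. Pfister, \emph{Moduli spaces of semiquasihomogeneous singularities with fixed principal part}, J. Algebraic Geom. 6 (1997); arXiv:alg-geom/9503013.

\bibitem{HH} M. E. Hernandes, M. E. Rodrigues Hernandes, \emph{The analytic classification of plane curves}, Compos. Math. 160 (2024); arXiv:2010.04874.

\bibitem{HYYZ} C. Hu, S. S.-T. Yau, L. Yu, H. Zuo, \emph{Sharp minima of higher Milnor and Tjurina numbers of isolated singularities}, arXiv:2611.12289.

\bibitem{L} J. Loubani, \emph{Moduli spaces of a family of topologically non quasi-homogeneous functions}, arXiv:1810.13176.

\bibitem{M} J.-F. Mattei, \emph{Modules de feuilletages holomorphes singuliers. I. \'Equisingularit\'e}, Invent. Math. 103 (1991), 297--325.

\bibitem{T} J.-C. Tougeron, \emph{Id\'eaux de fonctions diff\'erentiables. I}, Ann. Inst. Fourier 18 (1968), 177--240.

\end{thebibliography}

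\end{document}
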